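\documentclass[a4paper,11pt]{article}

\usepackage[english]{babel}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\def\bR{\mathbb{R}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cR{\mathcal{R}}
\def\ph{\varphi}
\def\wt{\widetilde}
\def\tr{{\rm tr}}
\def\av{{\rm av}}
\def\op{{\rm op}}
\def\GP{{\rm GP}}
\def\ext{{\rm ext}}
\def\trap{{\rm trap}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\begin{document}

\title{A Short Derivation of the Gross-Pitaevskii Dynamics\\ with Optimal Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Brennecke and Schlein that, in the Gross-Pitaevskii regime, the many-body evolution preserves Bose-Einstein condensation with optimal rate. We use the Gronwall functional of Brennecke and Kroschinsky, but we estimate it directly on the $N$-particle space, without creation and annihilation operators. The main tool is an expansion for expectations of bounded two- and three-particle operators, with an error linear in the depletion of the condensate. It reduces the proof to one lower bound on the energy and one time derivative.
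\end{abstract}

\section{Introduction and Main Results}
\label{sec:intro}

Consider $N$ bosons in $\bR^3$, confined by a potential $V_\ext$. In the Gross-Pitaevskii regime their Hamiltonian, on the space $L^2_s(\bR^{3N})$ of symmetric wave functions, is
\begin{equation}\label{eq:H}
H_N^\trap = H_N + \sum_{j=1}^N V_\ext(x_j), \qquad H_N = -\sum_{j=1}^N \Delta_{j} + \sum_{i<j} N^2 V(N(x_i-x_j)).
\end{equation}
The interaction $V \geq 0$ is radial and has compact support. Its scattering length $a_0$ is given by
\begin{equation}\label{eq:scat}
8\pi a_0 = \int V f_0, \qquad \text{where} \quad -2\Delta f_0 + V f_0 = 0, \quad \lim_{|x|\to\infty} f_0(x) = 1 .
\end{equation}
The corresponding Gross-Pitaevskii functionals are
\[
\cE_\GP(\ph) = \int \big[ |\nabla\ph|^2 + 4\pi a_0 |\ph|^4 \big], \qquad \cE_\GP^\trap(\ph) = \cE_\GP(\ph) + \int V_\ext |\ph|^2 .
\]
Among normalized functions, $\cE_\GP^\trap$ has a unique non-negative minimizer $\phi_\GP$. The ground state energy per particle of $H_N^\trap$ tends to $\cE^\trap_\GP(\phi_\GP)$ \cite{LSY}, and the ground state condenses into $\phi_\GP$ \cite{LS}.

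Once the trap is removed, a normalized state $\psi_N$ evolves into $\psi_{N,t} = e^{-iH_Nt}\psi_N$. We write $\gamma_N$ and $\gamma_{N,t}$ for the one-particle reduced densities of $\psi_N$ and $\psi_{N,t}$, both of trace one. The condensate should follow the Gross-Pitaevskii equation
\begin{equation}\label{eq:GP}
i\partial_t \ph_t = -\Delta\ph_t + 8\pi a_0 |\ph_t|^2\ph_t .
\end{equation}
Our aim is a simple proof of the following result of Brennecke and Schlein \cite{BS}.

\begin{theorem}\label{thm:main}
Let $V \in L^2(\bR^3)$ be non-negative, radial and compactly supported. Let $V_\ext$ be locally bounded and tend to $+\infty$ at infinity, and suppose that $\phi_\GP \in H^4(\bR^3)$. For normalized $\psi_N \in L^2_s(\bR^{3N})$, put
\[
a_N = 1 - \la \phi_\GP, \gamma_N \phi_\GP\ra, \qquad b_N = \big| N^{-1}\la \psi_N, H_N^\trap \psi_N\ra - \cE_\GP^\trap(\phi_\GP)\big| .
\]
If $\ph_t$ solves (\ref{eq:GP}) with $\ph_0 = \phi_\GP$, then
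\begin{equation}\label{eq:main}
1 - \la \ph_t, \gamma_{N,t}\ph_t\ra \leq C\big[a_N + b_N + N^{-1}\big] \exp(c\exp(c|t|))
\end{equation}
for all $N$ and all $t \in \bR$, with constants $C,c>0$ that depend only on $V$ and $V_\ext$.
\end{theorem}

{\it Remarks:}
\begin{itemize}
\item[1)] In \cite{BS} it is assumed that $V \in L^3(\bR^3)$, which is stronger because $V$ has compact support. The case $V \in L^1(\bR^3)$, obtained in \cite{BK}, follows by approximation; see the end of Section \ref{sec:growth}.
\item[2)] Under suitable conditions on the potentials, the ground state has $a_N, b_N = O(N^{-1})$ \cite{BSS}. In that case (\ref{eq:main}) bounds the expected number of excited particles uniformly in $N$.
\end{itemize}

The second theorem of \cite{BS} allows an arbitrary initial condensate, at the price of measuring the initial error in trace norm. We prove it as well.

\begin{theorem}\label{thm:main2}
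Let $V$ be as in Theorem \ref{thm:main}, and let $\ph_t$ solve (\ref{eq:GP}) with normalized $\ph_0 \in H^4(\bR^3)$. For normalized $\psi_N \in L^2_s(\bR^{3N})$, put
\[
\wt a_N = \tr\,\big|\gamma_N - |\ph_0\ra\la\ph_0|\big|, \qquad \wt b_N = \big| N^{-1}\la\psi_N, H_N\psi_N\ra - \cE_\GP(\ph_0)\big| .
\]
Then, for all $N$ and all $t \in \bR$,
\begin{equation}\label{eq:main2}
1 - \la \ph_t, \gamma_{N,t}\ph_t\ra \leq C\big[\wt a_N + \wt b_N + N^{-1}\big] \exp(c\exp(c|t|)),
\end{equation}
with constants $C,c>0$ that depend only on $V$ and $\ph_0$.
\end{theorem}

Equation (\ref{eq:GP}) was derived by Erd\H{o}s, Schlein and Yau \cite{ESY1,ESY2} from the hierarchy of reduced densities, without a rate. Pickl \cite{P} obtained a rate by counting excited particles with a functional that contains a correction built from $f_0$. Benedikter, de Oliveira and Schlein \cite{BDS} treated data in Fock space by means of Bogoliubov transformations. In \cite{BS} this was combined with the excitation map of \cite{LNS}, and the resulting transformations were expanded in infinite series of commutators.

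The shortest earlier proof of Theorem \ref{thm:main} that we know is due to Brennecke and Kroschinsky \cite{BK}. Using ideas of Brooks \cite{Br}, they remove the infinite series and apply Gronwall's lemma to a sum of three explicit operators: an excitation Hamiltonian, a renormalized number of excitations, and a term that accounts for the motion of the correlations. To control the time derivatives of these operators, they introduce renormalized creation and annihilation operators and compare the excitation Hamiltonian, from above and from below, with the kinetic and potential energy of the new fields. Their method has since been adapted to three-body interactions \cite{TV}.

We now outline our argument. Let $q$ be the projection onto the orthogonal complement of $\ph_t$, and let $\alpha$ be the left side of (\ref{eq:main}) plus $N^{-1}$. In a Gronwall argument we can afford errors of order $\alpha$, but not of order $\sqrt\alpha$. For bounded observables, all contributions of order $\sqrt\alpha$ are determined by the single function $\zeta = q\gamma_{N,t}\ph_t$. Indeed, Lemma \ref{lm:taylor} shows that, up to $O(\alpha)$, a bounded operator on two or three particles has the expectation obtained by placing each particle in $\ph_t + \zeta$ and linearizing in $\zeta$. It is therefore enough to cancel the singular terms; whatever is left can be evaluated in one step.

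We do this twice. First, completing two squares gives
\[
N^{-1}\la \psi_{N,t}, H_N\psi_{N,t}\ra \geq \cE_\GP(\ph_t) + 2\Re\la\zeta, i\partial_t\ph_t\ra + \beta - C\alpha ,
\]
where $\beta \geq 0$ measures the failure of $\psi_{N,t}$ to have the profile $f_0$ when two particles are within range of the interaction. Second, both energies are conserved, and a suitable combination of the term linear in $\zeta$ with $\alpha$ is, up to a constant, the expectation of a single one-particle operator $A$. After adding a two-particle correction to $A$, we show that its time derivative is $O(\alpha+\beta)$. No bound on the kinetic energy of the excitations is needed in this step.

Several ingredients are borrowed. Our functional is that of \cite{BK}, written in first quantization, up to a multiple of their renormalized number of excitations. Corrections of this kind go back to \cite{P}. Completing squares with the help of the scattering solution follows \cite{BFS,Br,BK}. Lemma \ref{lm:av} is a version of the symmetrization estimates of \cite{KP,P}, and Lemma \ref{lm:taylor} is a first-quantized form of the familiar ordering of terms by their number of excitations \cite{LNS}. The initial data are handled as in \cite{BS}. What is new is the way the functional is estimated, in Section \ref{sec:analysis}. Apart from textbook material, we quote only the existence of $\phi_\GP$ and the well-posedness of (\ref{eq:GP}).

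\section{Symmetric Wave Functions}
\label{sec:sym}

In this section $\ph \in L^2(\bR^3)$ and $\psi \in L^2_s(\bR^{3N})$ are arbitrary normalized functions, $N \geq 4$, and $\gamma$ is the one-particle reduced density of $\psi$. We write $\la X\ra = \la\psi, X\psi\ra$. Subscripts indicate the particles on which an operator acts; an operator on $L^2(\bR^{3k})$ without subscripts acts on the first $k$ particles. Let
\[
p = |\ph\ra\la\ph|, \qquad q = 1-p, \qquad \alpha = \la q_1\ra + N^{-1}, \qquad \zeta = q\gamma\ph .
\]
Then $\la q_1\ra = 1 - \la\ph,\gamma\ph\ra$ and $\|\zeta\| \leq 1$. Moreover,
\begin{equation}\label{eq:basic}
\la q_1 X_1 p_1\ra = \la \zeta, X\ph\ra, \qquad \|(1-p^{\otimes k})\psi\|^2 \leq \la q_1 + \dots + q_k\ra \leq k\alpha .
\end{equation}
We also set
\[
\omega_k = \ph^{\otimes k}, \qquad \omega_k' = \frac{d}{ds}(\ph+s\zeta)^{\otimes k}\Big|_{s=0} .
\]
Given an operator $X$ on $L^2(\bR^{3k})$ and $j \geq k$, let $X^{(j)}$ act as $X$ on the particles $1,\dots,k-1,j$. Let $X^\av$ be the arithmetic mean of $X^{(k)},\dots,X^{(N)}$. Then
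\begin{equation}\label{eq:av}
\la\phi, X\psi\ra = \la\phi, X^\av\psi\ra \qquad \text{if $\phi$ is symmetric in $x_k,\dots,x_N$.}
\end{equation}
Below, $k \in \{2,3\}$ and $K$ denotes a universal constant.

\begin{lemma}\label{lm:av}
\begin{itemize}
\item[i)] Let $F \in L^2(\bR^{3k})$ and $X = q_k |F\ra\la\omega_k|$. Then
\[
\|X^\av\psi\|^2 \leq \frac{\|F\|^2}{N-k+1} + \|F\|_\op^2\, \la q_1\ra ,
\]
where $\|F\|_\op \leq \|F\|$ is the norm of the operator from $L^2(\bR^3)$ to $L^2(\bR^{3k-3})$ with integral kernel $F$.
\item[ii)] If $X$ is bounded on $L^2(\bR^{3k})$ and $p_k X\omega_k = 0$, then $\|X^\av\psi\| \leq K\|X\|\sqrt\alpha$.
\end{itemize}
\end{lemma}

\begin{proof}
For i), expand the square. The diagonal terms satisfy $\|X^{(j)}\psi\|^2 \leq \|F\|^2$. By symmetry, all other terms equal $\la X^{(k)}\psi, X^{(k+1)}\psi\ra$. Write $y = (x_1,\dots,x_{k-1})$ and $z = (x_{k+2},\dots,x_N)$. Let $\eta(x_{k+1},z)$ be the inner product of $\omega_k$ with $q_{k+1}\psi$ in the first $k$ variables, so that $\|\eta\|^2 \leq \la q_1\ra$. Moving $q_k$ and $q_{k+1}$ to the opposite sides of the inner product gives
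\[
\begin{split}
\la X^{(k)}\psi, X^{(k+1)}\psi\ra &= \int \overline{F(y,x_k)\,\eta(x_{k+1},z)}\; F(y,x_{k+1})\,\eta(x_k,z) \\
&= \int dy\,dz\, \Big|\int F(y,x)\,\overline{\eta(x,z)}\,dx\Big|^2 \leq \|F\|_\op^2\|\eta\|^2 .
\end{split}
\]
For ii), apply i) to $Xp^{\otimes k} = q_k|X\omega_k\ra\la\omega_k|$, and (\ref{eq:basic}) to $X(1-p^{\otimes k})$.
\end{proof}

\begin{lemma}\label{lm:taylor}
For every bounded operator $X$ on $L^2(\bR^{3k})$,
\[
\big|\la X\ra - \la\omega_k, X\omega_k\ra - \la\omega_k', X\omega_k\ra - \la\omega_k, X\omega_k'\ra\big| \leq K\|X\|\alpha .
\]
\end{lemma}

\begin{proof}
Let $\|X\| = 1$ and $E = p^{\otimes k}$. By (\ref{eq:basic}),
\[
\la EXE\ra = \la\omega_k, X\omega_k\ra + O(\alpha), \qquad \la(1-E)X(1-E)\ra = O(\alpha).
\]
It remains to show that $\la(1-E)XE\ra = \la\omega_k', X\omega_k\ra + O(\alpha)$, since the fourth block then follows by taking adjoints. Write $1-E$ as a sum of tensor products of $p$ and $q$, and let $X'$ be one of the resulting summands of $(1-E)XE$. We may relabel the particles.

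If the product contains at least two factors $q$, say $q_1$ and $q_k$, then $\la X'\ra = \la q_1\psi, (X')^\av\psi\ra = O(\alpha)$ by (\ref{eq:av}) and Lemma \ref{lm:av} ii).

If it contains only one, say $q_1$, then $X' = |g\ra\la\ph|_1\, p_2\cdots p_k$ with $g \perp \ph$ and $\|g\| \leq 1$. Replacing $p_2\cdots p_k$ by the identity changes $\la X'\ra$ by at most $\|(1-p_2\cdots p_k)\psi\|^2 \leq k\alpha$. What remains is $\la\zeta,g\ra = \la\zeta\otimes\omega_{k-1}, X\omega_k\ra$. The $k$ terms of this type add up to $\la\omega_k', X\omega_k\ra$.
\end{proof}

For two particles we abbreviate
\[
\omega = \omega_2, \qquad P = p_1p_2, \qquad Q = q_1q_2, \qquad \Pi = 1-Q = P + p_1q_2 + p_2q_1 .
\]
Since $Q\omega_2 = Q\omega_2' = 0$, a special case of Lemma \ref{lm:taylor} is
\begin{equation}\label{eq:pair}
|\la X\ra| \leq K\|F\|\,\alpha \qquad \text{for } X = Q|F\ra\la\omega|, \quad F \in L^2(\bR^6).
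\end{equation}

\section{Two-Body Correlations}
\label{sec:corr}

Suppose that $V$ vanishes for $|x| > R_0$, and let $w_0 = 1-f_0$. Recall that $f_0$ is radial with $0 \leq f_0 \leq 1$ \cite[Appendix C]{LSSY}. By (\ref{eq:scat}), $w_0 = (8\pi|\cdot|)^{-1} * (Vf_0)$. Newton's theorem gives $w_0(x) \leq a_0/|x|$, with equality for $|x| \geq R_0$, and $|\nabla w_0(x)| \leq a_0/|x|^2$.

Fix a smooth radial function $0 \leq \chi \leq 1$ that equals one for $|x| \leq 1$ and zero for $|x| \geq 2$. For $\ell > 0$ and $N > R_0/\ell$, define
\[
n = N-1, \quad v(x) = N^2V(Nx), \quad w(x) = \chi(x/\ell)\,w_0(Nx), \quad f = 1-w, \quad \nu = nvf .
\]
As operators, these functions act by multiplication in the variable $x_1-x_2$.

For $|x| < \ell$ we have $-2\Delta w = vf$. For $|x| > R_0/N$, the function $Nw(x) = a_0\chi(x/\ell)/|x|$ is smooth and independent of $N$. Together with the pointwise bounds on $w_0$, this gives
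\begin{equation}\label{eq:w}
\|w\|_2 \leq \frac{a_0\sqrt{8\pi\ell}}{N}, \qquad \|w\|_1 + \|\nabla w\|_1 + \big\||x|\nabla w\big\|_2 + \|2\Delta w + vf\|_2 \leq \frac{C_\ell}{N} .
\end{equation}
The function $\nu$ is non-negative, even, supported in $|x| \leq R_0/N$, and has integral $8\pi a_0(1-N^{-1})$. Hence
\begin{equation}\label{eq:nu}
\|\nu * \rho - 8\pi a_0\rho\|_s \leq CN^{-1}\big(\|\rho\|_s + \|\nabla\rho\|_s\big), \qquad s = 2,\infty .
\end{equation}
We will use the scattering equation only in the following form.

\begin{lemma}\label{lm:scat}
Let $g,\ph \in H^2(\bR^3)$ and $\Phi = g\otimes\ph + \ph\otimes g$. Then $w\Phi \in H^2(\bR^6)$ and
\[
\|(-\Delta_1-\Delta_2)(w\Phi) - vf\Phi\| \leq C_\ell N^{-1}\|g\|_{H^2}\|\ph\|_{H^2} .
\]
\end{lemma}

\begin{proof}
Since $V \in L^2$, we have $w \in H^2(\bR^3)$, and the product rule gives
\[
(\Delta_1+\Delta_2)(w\Phi) + vf\Phi = (2\Delta w + vf)\Phi + w(\Delta_1+\Delta_2)\Phi + 2\nabla w\cdot(\nabla_1-\nabla_2)\Phi .
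\]
The first two terms are bounded by (\ref{eq:w}), the embedding $H^2 \subset L^\infty$, and
\begin{equation}\label{eq:tensor}
\|m(x_1-x_2)\,g_1(x_1)\,g_2(x_2)\| \leq \|m\|_2 \min\big\{\|g_1\|_2\|g_2\|_\infty,\ \|g_1\|_\infty\|g_2\|_2\big\} .
\end{equation}
In the third term, $(\nabla_1-\nabla_2)\Phi(x,y)$ is the sum of
\[
[\nabla g(x) - \nabla g(y)]\,\ph(y) - [\ph(x)-\ph(y)]\,\nabla g(y)
\]
and of the same expression with $g$ and $\ph$ exchanged. For $x = y+z$, the norm of this expression in $L^2(dy)$ is at most
\[
|z|\big(\|\nabla^2 g\|_2\|\ph\|_\infty + \|\nabla\ph\|_4\|\nabla g\|_4\big) \leq C|z|\,\|g\|_{H^2}\|\ph\|_{H^2} .
\]
The bound on $\||z|\nabla w\|_2$ in (\ref{eq:w}) completes the estimate. In particular, the Laplacian of $w\Phi$ is in $L^2(\bR^6)$.
\end{proof}

\section{Modulated Energy}
\label{sec:mod}

We quote the following standard facts on the defocusing cubic Schr\"odinger equation; see \cite{Caz} and \cite[Proposition 3.1]{BDS}.

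\begin{prop}\label{prop:GP}
For normalized $\ph_0 \in H^4(\bR^3)$, equation (\ref{eq:GP}) has a unique solution in $C(\bR;H^4)\cap C^1(\bR;H^2)$. It conserves $\|\ph_t\|_2$ and $\cE_\GP(\ph_t)$, and $\|\ph_t\|_{H^4} \leq Ce^{c|t|}$ with $C,c$ depending only on $a_0$ and $\ph_0$.
\end{prop}

By the conservation laws, $\|\ph_t\|_4$ is bounded uniformly in $t$. Young's inequality gives $\|w\,\ph_t\otimes\ph_t\| \leq \|w\|_2\|\ph_t\|_4^2$. By (\ref{eq:w}) we can therefore fix $\ell$, independently of $N$ and $t$, so that
\begin{equation}\label{eq:ell}
4KN\,\|w\,\ph_t\otimes\ph_t\| \leq 1 ,
\end{equation}
with the constant $K$ of (\ref{eq:pair}). From now on $N \geq N_0 := 4 + R_0/\ell$.

\medskip

\emph{Conventions.} We fix $T \geq 0$, consider $|t| \leq T$, and put $M = \sup_{|t|\leq T}\|\ph_t\|_{H^4}$. Until the end of Proposition \ref{prop:gron}, the letter $C$ and the constants in $O(\cdot)$ are bounded by polynomials in $M$ that do not depend on $N$, $T$ or $\psi_N$. For functions, $O(\cdot)$ refers to the $L^2$-norm. We use the notation of Section \ref{sec:sym} with $\ph = \ph_t$ and $\psi = \psi_{N,t}$.

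\medskip

Let $U = 8\pi a_0|\ph|^2$ and $h = -\Delta + U$, so that $i\dot\ph = h\ph$. We introduce the relative energy $\cR$ and the correlation defect $\beta$ by
\begin{equation}\label{eq:Rbeta}
\cR = N^{-1}\la H_N\ra - \cE_\GP(\ph) - 2\Re\la\zeta,h\ph\ra, \qquad \beta = \frac n2\,\big\|v^{1/2}(1-fP)\psi\big\|^2 .
\end{equation}
For a time-independent parameter $\lambda > 0$, define a one-particle operator $A$ and a two-particle operator $B$ by
\begin{equation}\label{eq:AB}
A = qhp + phq + \lambda p, \qquad \theta = Qw(A_1+A_2)P, \qquad B = \theta + \theta^* ,
\end{equation}
and let
\[
G = \sum_{j=1}^N A_j - \sum_{i<j} B_{ij} .
\]
The modulated energy is
\begin{equation}\label{eq:F}
\cF = N^{-1}\la H_N - G\ra - \cE_\GP(\ph) + \lambda(1+N^{-1}) = \cR + \lambda\alpha + n\Re\la\theta\ra ,
\end{equation}
where the second equality follows from (\ref{eq:basic}).

Since $V \in L^2$, Kato's theorem shows that $H_N$ is self-adjoint on the symmetric functions in $H^2(\bR^{3N})$. For such initial data, $t \mapsto \psi_{N,t}$ is continuous in $H^2$ and continuously differentiable in $L^2$.

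\begin{theorem}\label{thm:F}
There is a choice of $0 < \lambda \leq C$ such that, for every normalized symmetric $\psi_N \in H^2(\bR^{3N})$ and all $|t| \leq T$,
\begin{equation}\label{eq:Fbds}
\alpha + \beta \leq \cF \leq \cR + C\alpha, \qquad |\dot\cF| \leq C(\alpha+\beta) .
\end{equation}
\end{theorem}

We prove this theorem in the next section, and deduce the main results from it in Section \ref{sec:growth}.

\section{Analysis of the Modulated Energy}
\label{sec:analysis}

\subsection{Preliminary bounds}

Put $u = (nv)^{1/2}$. Then $\|u\|_2^2 \leq \|V\|_1$, $\nu = u^2f$ and $\beta = \frac12\|u(1-fP)\psi\|^2$. A rank-one operator acting on particle $1$, or on particles $1$ and $3$, produces a function in which the dependence on $x_1$ is explicit. Integrating $u(x_1-x_2)^2$ over $x_1$, we obtain the operator bounds
\begin{equation}\label{eq:smooth}
\begin{split}
\big\|u\,|g\ra\la g'|_1\big\| &\leq \|u\|_2\,\|g\|_\infty\,\|g'\|, \\
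\big\|u\,|F\ra\la F'|_{13}\big\| &\leq \|u\|_2\,\sup_x\|F(x,\cdot)\|_2\,\|F'\| .
\end{split}
\end{equation}
In particular $\|up_1\| = \|up_2\| \leq C$. Using $0 \leq f \leq 1$ and $\Pi - P = p_1q_2 + p_2q_1$, we conclude that
\begin{equation}\label{eq:u}
\|u\Pi\| \leq C, \qquad \|u\psi\| \leq C + \sqrt{2\beta}, \qquad \|u(1-f\Pi)\psi\| \leq C\sqrt{\alpha+\beta} .
\end{equation}
Finally, since $H^4(\bR^3) \subset W^{1,\infty}(\bR^3)$, (\ref{eq:nu}) gives
\begin{equation}\label{eq:U}
\big\|\nu*|\ph|^2 - U\big\|_\infty \leq C/N .
\end{equation}

\subsection{Analysis of the energy}

\begin{prop}\label{prop:energy}
We have $\cR \geq \beta - C\alpha$.
\end{prop}

\begin{proof}
By symmetry, $N^{-1}\la H_N\ra = \|\nabla_1\psi\|^2 + \frac12\|u\psi\|^2$. Completing the square in the potential energy gives
\begin{equation}\label{eq:pot}
\tfrac12\|u\psi\|^2 = \beta + \Re\la\nu P\ra - \tfrac12\|ufP\psi\|^2 \geq \beta + \Re\la\nu P\ra - \tfrac12\la\omega,\nu f\omega\ra .
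\end{equation}
For the kinetic energy, (\ref{eq:basic}) gives
\begin{equation}\label{eq:kin}
\|\nabla_1\psi\|^2 = \|\nabla\ph\|^2 + 2\Re\la\zeta,-\Delta\ph\ra + \|\nabla_1q_1\psi\|^2 + O(\alpha) .
\end{equation}
With $\tau = n\,(q_2wP)^\av\psi$, we complete a second square:
\begin{equation}\label{eq:square}
\|\nabla_1q_1\psi\|^2 \geq -2\Re\la\nabla_1q_1\psi,\nabla_1\tau\ra - \|\nabla_1\tau\|^2 .
\end{equation}
Lemma \ref{lm:scat}, with $g = \ph/2$, says that $(-\Delta_1-\Delta_2)(w\omega) = vf\omega + O(N^{-1})$. Hence (\ref{eq:av}), the symmetry between particles $1$ and $2$, and (\ref{eq:pair}) yield
\[
2\la\nabla_1q_1\psi,\nabla_1\tau\ra = n\la Q(-\Delta_1-\Delta_2)wP\ra = \la Q\nu P\ra + O(\alpha) .
\]
To bound $\nabla_1\tau$, apply Lemma \ref{lm:av} i) to the three components $F$ of $\nabla_1(w\omega)$. By Young's inequality and (\ref{eq:w}), each of them has $\|F\|_\op \leq C(\|w\|_1 + \|\nabla w\|_1) \leq C/N$. Therefore
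\[
\begin{split}
\|\nabla_1\tau\|^2 \leq n\|\nabla_1(w\omega)\|^2 + C\alpha &= \frac n2\la w\omega,(-\Delta_1-\Delta_2)(w\omega)\ra + C\alpha \\
&\leq \tfrac12\la\omega,\nu w\omega\ra + C\alpha .
\end{split}
\]
We insert these two estimates in (\ref{eq:square}) and add (\ref{eq:pot}) and (\ref{eq:kin}). Since $f+w = 1$ and $1-Q = \Pi$,
\begin{equation}\label{eq:sum}
N^{-1}\la H_N\ra \geq \beta + \|\nabla\ph\|^2 + 2\Re\la\zeta,-\Delta\ph\ra + \Re\la\Pi\nu P\ra - \tfrac12\la\omega,\nu\omega\ra - C\alpha .
\end{equation}
Now $\|\Pi\nu P\| \leq \|u\Pi\|^2 \leq C$, so Lemma \ref{lm:taylor} gives
\[
\la\Pi\nu P\ra = \la\omega,\nu\omega\ra + \la\omega_2',\nu\omega\ra + O(\alpha) .
\]
By (\ref{eq:U}), $\la\omega,\nu\omega\ra = \la\ph,U\ph\ra + O(N^{-1})$ and $\la\omega_2',\nu\omega\ra = 2\la\zeta,U\ph\ra + O(N^{-1})$. As $\cE_\GP(\ph) = \|\nabla\ph\|^2 + \frac12\la\ph,U\ph\ra$, the claim follows from (\ref{eq:sum}).
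\end{proof}

We can now choose $\lambda$. Set
\[
\xi = A\ph = qh\ph + \lambda\ph, \qquad \Phi = \xi\otimes\ph + \ph\otimes\xi, \qquad \kappa = Qw\Phi ,
\]
so that $\theta = |\kappa\ra\la\omega|$. By (\ref{eq:pair}), (\ref{eq:tensor}) and (\ref{eq:ell}),
\begin{equation}\label{eq:theta}
n|\la\theta\ra| \leq KN\|w\Phi\|\,\alpha \leq \big(2\lambda KN\|w\omega\| + C\big)\alpha \leq (\lambda/2 + C)\,\alpha ,
\end{equation}
with $C$ independent of $\lambda$. Together with (\ref{eq:F}) and Proposition \ref{prop:energy}, this shows that $\cF \geq \beta + (\lambda/2 - C_1)\alpha$, where $C_1$ is a polynomial in $M$ that does not involve $\lambda$. We take $\lambda = 2C_1+2$. This proves both bounds on $\cF$ in (\ref{eq:Fbds}), and from now on $\lambda$ is absorbed in $C$.

\subsection{Analysis of the time derivative}

\begin{prop}\label{prop:der}
We have $|\dot\cF| \leq C(\alpha+\beta)$.
\end{prop}

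\begin{proof}
Since $\xi = h\ph + (\lambda - \la\ph,h\ph\ra)\ph$, Proposition \ref{prop:GP} gives $\|\xi\|_{H^2} + \|\dot\xi\|_2 \leq C$. By (\ref{eq:w}) and (\ref{eq:tensor}),
\begin{equation}\label{eq:Phi}
\|w\Phi\| + \|w\dot\Phi\| + \sup_x\|\kappa(x,\cdot)\|_2 \leq C/N .
\end{equation}
For the last term we used $\|\kappa(x,\cdot)\|_2 \leq \|w\|_2\|\Phi\|_\infty + |\ph(x)|\,\|w\Phi\|$. Define the three-particle operator
\[
Y = A_1 - (N-2)B_{13} .
\]
Since $A = |\xi\ra\la\ph| + |\ph\ra\la\xi| - \lambda p$, the bounds (\ref{eq:smooth}) and (\ref{eq:Phi}) imply
\begin{equation}\label{eq:Y}
\|Y\| + \|uY\| + \|uA_1\| \leq C .
\end{equation}

The operator $G$ is continuously differentiable in $t$ in operator norm, and it maps $H^2(\bR^{3N})$ into itself by Lemma \ref{lm:scat}. This justifies the following computation. Both energies in (\ref{eq:F}) are conserved, so $-N\dot\cF = \la\dot G + i[H_N,G]\ra$. We split
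\[
H_N = \sum_j h_j + \sum_{i<j}v_{ij} - \sum_j U_j .
\]
For an operator $X$ on $k$ particles, let $DX = \dot X + i[h_1+\dots+h_k, X]$. Then $D$ obeys the product rule, $Dp = Dq = 0$, and $Dh = \dot U$.

The terms of $G$ that involve particle $1$ or $2$ are $A_1$, $A_2$, $B_{12}$, and $B_{1j}$, $B_{2j}$ for $j \geq 3$. We use the symmetry of $\psi$ and the identity $\la i[X,X']\ra = -2\Im\la XX'\ra$ for self-adjoint $X,X'$. This gives
\begin{equation}\label{eq:der}
-\dot\cF = \la DA\ra - \frac n2\la DB\ra + n\Im\la vB\ra - 2\Im\la(nv-U_1)Y\ra - 2\Im\la U_1B\ra .
\end{equation}
The last term is $O(N^{-1})$ because $\|B\| \leq C/N$. In Steps 1--3 we isolate the singular parts of the three middle terms.

\medskip

{\it Step 1: the term with $DB$.} Since $DQ = 0$ and $i\dot\omega = (h_1+h_2)\omega$, we have
\[
D\theta = Q\,\big|(\partial_t + ih_1 + ih_2)(w\Phi)\big\ra\big\la\omega\big| .
\]
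By Lemma \ref{lm:scat} and (\ref{eq:Phi}), $(\partial_t + ih_1 + ih_2)(w\Phi) = ivf\Phi + O(N^{-1})$. Recall that $|\Phi\ra\la\omega| = (A_1+A_2)P$. With (\ref{eq:pair}) and the symmetry between particles $1$ and $2$, we obtain
\begin{equation}\label{eq:s1}
-\frac n2\la DB\ra = -n\Re\la D\theta\ra = 2\Im\la Q\nu A_1P\ra + O(\alpha) .
\end{equation}

{\it Step 2: the term with $vB$.} Since $\theta^* = \Pi\theta^*$, we can write
\[
B = w(A_1+A_2)P + \Pi Z, \qquad Z = \theta^* - |w\Phi\ra\la\omega|, \qquad \|Z\| \leq C/N .
\]
By (\ref{eq:u}), $|\la nv\Pi Z\ra| \leq \|u\psi\|\,\|u\Pi\|\,\|Z\| \leq C(1+\sqrt\beta)/N$. Hence
\begin{equation}\label{eq:s2}
n\Im\la vB\ra = 2\Im\la nvwA_1P\ra + O(\alpha+\beta) .
\end{equation}

{\it Step 3: the term with $vY$.} Let $X = u(Y - A_1P)$. By (\ref{eq:Y}), $\|X\| \leq C$. Moreover,
\[
X\omega_3 = -(N-2)\,u(x_1-x_2)\,\kappa(x_1,x_3)\,\ph(x_2) ,
\]
and $\kappa$ is orthogonal to $\ph$ in each variable, so $p_3X\omega_3 = 0$. By (\ref{eq:av}), (\ref{eq:u}) and Lemma \ref{lm:av} ii),
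\[
\la u(1-f\Pi)\psi, X\psi\ra = \la u(1-f\Pi)\psi, X^\av\psi\ra = O(\alpha+\beta) .
\]
We may therefore replace $u\psi$ by $uf\Pi\psi$ in $\la u\psi, X\psi\ra$. This means that
\begin{equation}\label{eq:s3}
\la nvY\ra = \la nvA_1P\ra + \la\Pi\nu(Y-A_1P)\ra + O(\alpha+\beta) .
\end{equation}

Now insert (\ref{eq:s1}), (\ref{eq:s2}) and (\ref{eq:s3}) in (\ref{eq:der}). The terms that end in $A_1P$ cancel exactly, because
\[
Q\nu + nvw - nv + \Pi\nu = \nu - nvf = 0 .
\]
We are left with
\begin{equation}\label{eq:soft}
-\dot\cF = \la DA\ra - 2\Im\la(\Pi\nu - U_1)Y\ra + O(\alpha+\beta) .
\end{equation}

{\it Step 4: the bounded terms.} Let $\sigma = 2\Re(\bar\ph\zeta)$, and note that $\|\sigma\|_2 \leq C$. Since $DA = q\dot Up + p\dot Uq$, (\ref{eq:basic}) gives
\begin{equation}\label{eq:DA}
\la DA\ra = 2\Re\la\zeta,\dot U\ph\ra = \int\sigma\,\dot U .
\end{equation}
The other operator in (\ref{eq:soft}) is bounded, since $\|\Pi\nu Y\| \leq \|u\Pi\|\,\|uY\| \leq C$. We apply Lemma \ref{lm:taylor} with $k = 3$. The projection $\Pi$ acts as the identity on $\omega_3$ and $\omega_3'$, so we get seven matrix elements of $(\nu-U_1)Y$ between product states. Since $Y$ does not act on particle $2$, we can integrate over $x_2$ first.

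In five of these matrix elements, particle $2$ is in the state $\ph$ on both sides. The integration then replaces $\nu - U_1$ by $(\nu*|\ph|^2 - U)(x_1)$, and these terms are $O(N^{-1})$ by (\ref{eq:U}) and (\ref{eq:Y}).

In the other two, particle $2$ is in $\zeta$ on one side and in $\ph$ on the other. Here $U_1$ drops out because $\zeta \perp \ph$, and in the sum of the two terms $\nu$ is replaced by $(\nu*\sigma)(x_1)$. On particles $1$ and $3$ we have $Y(\ph\otimes\ph) = \xi\otimes\ph - (N-2)\kappa$, and $\kappa$ vanishes upon integration against $\bar\ph(x_3)$. Thus
\[
\la(\Pi\nu-U_1)Y\ra = \int(\nu*\sigma)\,\bar\ph\,\xi + O(\alpha) .
\]
Finally, $\dot U = 16\pi a_0\Im(\bar\ph\,h\ph) = 16\pi a_0\Im(\bar\ph\,\xi)$. Since $\|\bar\ph\,\xi\|_{H^1} \leq C$, (\ref{eq:nu}) gives
\[
2\Im\la(\Pi\nu-U_1)Y\ra = 2\int\sigma\;\nu*\Im(\bar\ph\,\xi) + O(\alpha) = \int\sigma\,\dot U + O(\alpha) .
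\]
This cancels (\ref{eq:DA}) in (\ref{eq:soft}), which proves the proposition and with it Theorem \ref{thm:F}.
\end{proof}

\section{Bounds on the Growth of Excitations}
\label{sec:growth}

We now display the time dependence of $\alpha$ and $\cR$.

\begin{prop}\label{prop:gron}
Let $N \geq N_0$, and let $\psi_N \in H^1(\bR^{3N})$ be symmetric and normalized. Then, for $|t| \leq T$,
\begin{equation}\label{eq:gron}
\alpha(t) \leq e^{C|t|}\big[\cR(0) + C\alpha(0)\big] .
\end{equation}
\end{prop}

\begin{proof}
If $\psi_N \in H^2$, Theorem \ref{thm:F} gives $|\dot\cF| \leq C\cF$. Hence $\alpha(t) \leq \cF(t) \leq e^{C|t|}\cF(0)$, and $\cF(0) \leq \cR(0) + C\alpha(0)$. For fixed $N$, both sides of (\ref{eq:gron}) are continuous in $\psi_N$ with respect to the $H^1$-norm. The general case follows by density.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:main2}]
The left sides of (\ref{eq:main}) and (\ref{eq:main2}) are at most one, so we may assume $N \geq N_0$. We may also assume that $b_N$, respectively $\wt b_N$, is finite, and thus that $\psi_N \in H^1$. Take $T = |t|$ in Proposition \ref{prop:gron}. The constant there is polynomial in $M$, and $M$ grows at most exponentially in $T$ by Proposition \ref{prop:GP}. Therefore
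\begin{equation}\label{eq:final}
1 - \la\ph_t,\gamma_{N,t}\ph_t\ra \leq C\big[\max\{\cR(0),0\} + \alpha(0)\big]\exp(c\exp(c|t|)) ,
\end{equation}
where now $C$ and $c$ are independent of time. It remains to bound $\cR$ and $\alpha$ at $t = 0$.

In the setting of Theorem \ref{thm:main2}, we have $\la q_1\ra = \la\ph,(p-\gamma_N)\ph\ra \leq \wt a_N$ and $\|\zeta\| = \|q(\gamma_N-p)\ph\| \leq \wt a_N$. Hence
\[
\alpha(0) \leq \wt a_N + N^{-1}, \qquad \cR(0) \leq \wt b_N + 2\|h\ph\|\,\wt a_N ,
\]
and (\ref{eq:final}) gives (\ref{eq:main2}).

In the setting of Theorem \ref{thm:main}, we have $\alpha(0) = a_N + N^{-1}$. Let $W = V_\ext - \inf V_\ext \geq 0$. The Euler-Lagrange equation for $\ph = \phi_\GP$ reads $h\ph + W\ph = \mu\ph$ for some $\mu \in \bR$. In particular $W\ph \in L^2$, and $-\la\zeta,h\ph\ra = \la\zeta,W\ph\ra$ because $\zeta \perp \ph$. From $qWq \geq 0$ and (\ref{eq:basic}) we obtain
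\[
2\Re\la\zeta,W\ph\ra \leq \la W_1\ra - (1-a_N)\la\ph,W\ph\ra .
\]
Inserting this in (\ref{eq:Rbeta}) yields
\[
\cR(0) \leq N^{-1}\la H_N^\trap\ra - \cE_\GP^\trap(\ph) + a_N\la\ph,W\ph\ra \leq b_N + Ca_N ,
\]
and (\ref{eq:final}) gives (\ref{eq:main}).
\end{proof}

{\it Remark:} Suppose that $V$ is only in $L^1(\bR^3)$, and define $H_N$ as a form sum. Fix $N$, and let $V_m = \min\{V,m\}$ have scattering length $a^{(m)}$. The number $8\pi a_0$ is the minimum of $\int [2|\nabla g|^2 + Vg^2]$ over functions $0 \leq g \leq 1$ that tend to one at infinity \cite[Appendix C]{LSSY}. Hence $0 \leq 8\pi(a_0 - a^{(m)}) \leq \|V-V_m\|_1$, which is below $N^{-1}$ for large $m$. For such $m$, the bounds (\ref{eq:w}) and (\ref{eq:nu}) hold for $V_m$ with the original $a_0$ and with constants independent of $m$. So does (\ref{eq:gron}), with the original $\ph_t$. As $m \to \infty$, the energies converge, and the propagators converge strongly by monotone convergence of forms \cite[Theorems S.14 and VIII.21]{RS}. Thus (\ref{eq:gron}) holds for $V$ and all $\psi_N$ of finite energy, and both theorems extend to $V \in L^1(\bR^3)$.

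\end{document}
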